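\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Transversality from the lifting property]{Transversality from the
lifting property: a short proof via Cartan's iteration argument}
\author{Claude}
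\date{Autonomous unpublished manuscript}

\begin{abstract}
Levin, Shen and van Strien showed that, for a family of locally defined
holomorphic maps with the lifting property, the critical relations either
unfold transversally or persist along a manifold of positive dimension. We
give a short proof which uses only the implicit function theorem, Cauchy's
inequality and linear algebra. Lifting is the iteration of a single
holomorphic germ, and if the fixed point set of this germ were smaller than
its derivative predicts, some Taylor coefficient of the successive lifts
would grow linearly. For real families we determine the sign of the
transversality determinant exactly. This gives positive transversality when
the marked cycles are repelling, and shows that attracting cycles can
reverse the sign.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our subject is the way in which relations between critical orbits break up
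in a holomorphic family of one-dimensional maps. The model case is
$f_c(x)=x^2+c$. If $0$ has least period $q$ for $f_{c_*}$, with $c_*\in\R$,
then
$$\frac{\frac{d}{dc}f_c^q(0)|_{c=c_*}}{Df_{c_*}^{q-1}(c_*)}>0 .$$
Tsujii \cite{Tsu} proved this inequality by means of a transfer operator,
and so obtained a new proof of the monotonicity of entropy in the quadratic
family, for which see \cite{MT}.

Levin, Shen and van Strien \cite{LSvS} extended this approach to maps which
need only be holomorphic near a finite invariant set. Their hypothesis, the
\emph{lifting property}, asks that the successive lifts of any holomorphic
motion of this set exist and stay bounded over a common disc. Their Main
Theorem says that the critical relations are then either transversal or
persistent.

The proof in \cite{LSvS} has two parts.\footnote{Quotations and numbers of
statements refer to the arXiv version of \cite{LSvS}.} The first relates the
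Jacobian of the critical relations to a transfer operator $\cA$. It uses a
case analysis of colliding orbits and an auxiliary family of deformations.
The second averages successive lifts and passes to a limit, which produces
inductively motions that are invariant up to any given order. The manifold
is then recovered from these motions. Asymptotically invariant motions are
also the tool in the later papers \cite{LSvS2} and \cite{CJK}.

We replace the first part by solving one system of equations in two
different orders. We replace the second by a computation along one curve,
with no averaging, no passage to a limit and no induction on the order.

That computation adapts H.~Cartan's proof of his uniqueness theorem
\cite{Car} (see \cite[Th\'eor\`eme 10.1]{Vig}), in which the first nonlinear
term of the $k$-th iterate of a map tangent to the identity grows like $k$.
We apply it after a standard Lyapunov--Schmidt reduction. The closest result
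known to us is Vigu\'e's theorem that the fixed points of a holomorphic
self-map of a bounded domain form a submanifold
\cite[Th\'eor\`eme 1.2]{Vig}, which is proved there using a holomorphic
retraction and a linearisation. We do not use it: the lifting property gives
bounds along curves, in the real case only along real curves, and does not
directly provide an invariant domain.

The germ $\Phi$ which we iterate is a local form of the Milnor--Thurston
map \cite{MT}. It appears in \cite[Lemma 5.3]{LSvS}, where it serves to
deduce the lifting property from a spectral assumption. The bound on the
powers of $\cA$, and the use of this bound to find a sign, follow
\cite[Proposition 5.1 and Corollary 4.3]{LSvS}. We reprove both, and no
result of \cite{LSvS} is assumed.

\section{Statement of Results}

The definitions in \S\S\ref{ss:marked}--\ref{ss:lifting} are those of
\cite{LSvS}.

\subsection{Marked maps and their deformations}\label{ss:marked}
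Let $P_0=\{c_{0,1},\dots,c_{0,\nu}\}$ be a set of $\nu$ points of a finite
set $P\subset\C$, and let $U\supset P\setminus P_0$ be open. We call
$g\colon P_0\cup U\to\C$ a \emph{marked map} if $g(P)\subset P$, $g|U$ is
holomorphic and $Dg\ne0$ on $P\setminus P_0$. Put $c_{k,j}=g^k(c_{0,j})$ and
$\bc_k=(c_{k,1},\dots,c_{k,\nu})$.

A \emph{local holomorphic deformation} $(g,G,\bp)_W$ consists of a domain
$W\subset\C^\nu$ containing $\bc_1$ and of holomorphic maps
$$W\times U\ni(w,t)\mapsto G_w(t)\in\C,\qquad
\bp=(p_1,\dots,p_\nu)\colon W\to\C^\nu,$$
with $G_{\bc_1}=g|U$ and $\bp(\bc_1)=\bc_0$. It is \emph{real} if
$P\subset\R$, the sets $U$ and $W$ are invariant under complex conjugation,
and $G$ and $\bp$ commute with conjugation.

\subsection{Critical relations and transversality}
Number the points of $P_0$ so that those whose orbits return to $P_0$ have
the indices $j\le r$. For $j\le r$ let $q_j\ge1$ be the first return time,
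and write $c_{q_j,j}=c_{0,\mu(j)}$. For $j>r$ fix $1\le l_j<q_j$ with
$c_{q_j,j}=c_{l_j,j}$. For $w$ near $\bc_1$ define
$\cR(w)=(R_1(w),\dots,R_\nu(w))$ by $R_j(w)=F_j(w,w_j)$, where
$$F_j(w,t)=\begin{cases}
G_w^{q_j-1}(t)-p_{\mu(j)}(w)&\text{if }j\le r,\\
G_w^{q_j-1}(t)-G_w^{l_j-1}(t)&\text{if }j>r.
\end{cases}$$
Put
$$Q=\frac{\det D\cR(\bc_1)}{\prod_{j=1}^\nu Dg^{q_j-1}(c_{1,j})}.$$
The \emph{transversality property} means that $Q\neq0$. For a real
deformation, \emph{positively oriented transversality} means that $Q>0$.

Throughout, $\cO$ ranges over the periodic orbits of $g$ contained in
$P\setminus P_0$, and $\kappa(\cO)$ is the multiplier of $\cO$. For $j>r$ we
put $\kappa_j=Dg^{q_j-l_j}(c_{l_j,j})$, which is a power of one of these
multipliers. Our standing assumption is
\begin{equation}\label{eq:H}
\kappa(\cO)\ne1\ \text{ for all }\cO,\qquad
\kappa_j\ne1\ \text{ for all }j>r.
\end{equation}
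It holds whenever $g$ has no parabolic periodic point in $P\setminus P_0$.

\subsection{The lifting property}\label{ss:lifting}
Write $X=g(P)$ and $\D_\eps=\{|\lambda|<\eps\}$, $\D=\D_1$. A
\emph{holomorphic motion} of $X$ over $\D_\eps$ is a family of injections
$h_\lambda\colon X\to\C$, holomorphic in $\lambda\in\D_\eps$, with
$h_0=\mathrm{id}$. A motion $\hat h_\lambda$ is a \emph{lift} of $h_\lambda$
if, with $w(\lambda)=(h_\lambda(c_{1,j}))_{j=1}^\nu$,
\begin{equation}\label{eq:lift}
\hat h_\lambda(c_{0,j})=p_j(w(\lambda))\quad(c_{0,j}\in X),\qquad
G_{w(\lambda)}(\hat h_\lambda(x))=h_\lambda(g(x))\quad(x\in X\setminus P_0).
\end{equation}
The \emph{transfer operator} $\cA\colon\C^X\to\C^X$ sends the velocity of a
motion at $\lambda=0$ to the velocity of its lift.

The deformation has the \emph{lifting property} if every motion
$h^{(0)}_\lambda$ over $\D$ has successive lifts
$h^{(1)}_\lambda,h^{(2)}_\lambda,\dots$ over some common disc $\D_\eps$, with
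$|h^{(k)}_\lambda(x)|\le M$ for a constant $M$ independent of $k$, $x$ and
$\lambda\in\D_\eps$. A real deformation has the \emph{real lifting property}
if this holds for the motions $h^{(0)}_\lambda$ that are real for real
$\lambda$.

\subsection{Statement of the Main Theorem}

\begin{mtheorem}
Assume \eqref{eq:H}. Assume also that $(g,G,\bp)_W$ has the lifting
property, or that it is real and has the real lifting property. Then the
spectrum of $\cA$ lies in $\overline{\D}$, and near $\bc_1$ the set
$\{\cR=0\}$ is a complex submanifold of dimension
$$\dim\ker D\cR(\bc_1)=\dim\ker(I-\cA).$$
Consequently one and only one of the following holds:
\begin{enumerate}
\item the deformation has the transversality property;
\item near $\bc_1$, the set $\{\cR=0\}$ is a complex manifold of positive
dimension.
\end{enumerate}
If the deformation is real and \textup{(1)} holds, then $Q$ has the sign
$(-1)^n$, where
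$$n=\#\{j>r:\ 0<\kappa_j<1\}+\#\{\cO:\ 0<\kappa(\cO)<1\}.$$
\end{mtheorem}

\begin{coro}[Positive transversality]\label{cor:pos}
In the Main Theorem, let the deformation be real and let \textup{(1)} hold.
Then $Q>0$ under either of the following conditions:
\begin{enumerate}
\item[(i)] $|\kappa_j|>1$ for all $j>r$;
\item[(ii)] the points $c_{l_j,j}$, $j>r$, lie on distinct cycles, and
$q_j-l_j$ is the least period of $c_{l_j,j}$.
\end{enumerate}
\end{coro}

\begin{remark}\label{rem:sign}
The last sentence of the Main Theorem of \cite{LSvS} asserts $Q>0$ with only
parabolic cycles excluded. The proof given there
\cite[Corollary 4.3]{LSvS} assumes (i), and Appendix~\ref{app} shows that the
assertion is false without some such assumption. The theorem above contains
the rest of the statement in \cite{LSvS} unchanged, and it proves $Q>0$ in
every case where this is true, namely when $n$ is even. Condition (ii)
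covers all one-parameter families whose relation is written with the least
period.
\end{remark}

\section{Organisation of this paper and outline of the proof}

Consider a parameter $w$ together with a position $z\in\C^X$ of the marked
points. The critical relations persist when two conditions hold: $z$ is
invariant for the parameter $w$, and $w$ is the vector of critical values
recorded in $z$. Eliminating $w$ gives a fixed point equation $\Phi(z)=z$,
where $\Phi$ performs the lifting. Eliminating $z$ gives $\cR(w)=0$. In
Section~\ref{sec:A} we compare the two, and obtain
$$\{\cR=0\}\cong\Fix\Phi,\qquad
Q=\det(I-\cA)\cdot(\text{an explicit nonzero factor}).$$
In Section~\ref{sec:fix} we show that
$$\text{lifting property}\implies
\Fix\Phi\text{ is a manifold tangent to }\ker(I-\cA).$$
Section~\ref{sec:proof} combines these statements. Appendix~\ref{app}
contains the example announced in Remark~\ref{rem:sign}.

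\section{The transfer operator $\cA$ and the critical relations}\label{sec:A}

In this section we assume \eqref{eq:H}, but not the lifting property. All
maps and sets are germs at $\bc_1\in\C^\nu$ or at the point
$z^*=(x)_{x\in X}\in\C^X$.

\subsection{Lifting as the iteration of a germ}
Let $S\colon\C^X\to\C^\nu$ be the linear map $Sz=(z_{c_{1,j}})_{j=1}^\nu$.
Since $Dg\ne0$ on $X\setminus P_0$, there is a unique holomorphic germ
$\Psi(w,z)\in\C^X$ with $\Psi(\bc_1,z^*)=z^*$ and
$$\Psi_{c_{0,j}}(w,z)=p_j(w)\quad(c_{0,j}\in X),\qquad
G_w(\Psi_x(w,z))=z_{g(x)}\quad(x\in X\setminus P_0).$$
Put
$$\Phi(z)=\Psi(Sz,z).$$
View a motion of $X$ as a curve in $\C^X$ through $z^*$. By \eqref{eq:lift}
and the local injectivity of $G_w$, any lift of $h_\lambda$ equals
$\Phi(h_\lambda)$ for small $\lambda$. Hence
$$\cA=D\Phi(z^*)=T+KS,\qquad\text{where }\
T=\partial_z\Psi(\bc_1,z^*),\quad K=\partial_w\Psi(\bc_1,z^*).$$
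If the deformation is real, then $\Phi$ commutes with conjugation, by the
uniqueness of $\Psi$.

\subsection{Relating $\Phi$ with $\cR$}

\begin{prop}\label{prop:elim}
The map $S$ is a bijection from $\Fix\Phi$ onto $\{\cR=0\}$, whose inverse
is the restriction of a holomorphic germ $\xi\colon(\C^\nu,\bc_1)\to
(\C^X,z^*)$. It is also an isomorphism from $\ker(I-\cA)$ onto
$\ker D\cR(\bc_1)$. Moreover,
\begin{equation}\label{eq:Q}
Q=\det(I-\cA)\,
\frac{\prod_{j>r}(1-1/\kappa_j)}{\prod_{\cO}(1-1/\kappa(\cO))}.
\end{equation}
\end{prop}

\begin{proof}
We have $(Tv)_x=v_{g(x)}/Dg(x)$ for $x\notin P_0$, and $(Tv)_x=0$ for
$x\in P_0$. Order $X$ by decreasing time of first entry into
$P_0\cup\bigcup\cO$, keeping the points of each $\cO$ together. Then $I-T$
is block triangular, with one cyclic block for each $\cO$ and all other
diagonal blocks equal to $1$. So
\begin{equation}\label{eq:T}
\det(I-T)=\prod_{\cO}(1-1/\kappa(\cO))\ne0 .
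\end{equation}
By the implicit function theorem, the equation $z=\Psi(w,z)$ has a unique
solution $z=\xi(w)$ near $z^*$. It is holomorphic in $w$, and
$B:=D\xi(\bc_1)=(I-T)^{-1}K$. Therefore
\begin{equation}\label{eq:one}
\Fix\Phi=\{z:\ z=\xi(Sz)\},\qquad I-\cA=(I-T)(I-BS).
\end{equation}

By the definition of $\Psi$, we have $G_w(\xi_x(w))=\xi_{g(x)}(w)$ for
$x\in X\setminus P_0$, and $\xi_{c_{0,j}}(w)=p_j(w)$ for $c_{0,j}\in X$.
Following the orbit of $c_{1,j}$, we get $F_j(w,\xi_{c_{1,j}}(w))=0$ for
every $j$. Thus
$$R_j(w)=u_j(w)\,\bigl(w_j-\xi_{c_{1,j}}(w)\bigr),$$
where $u_j$ is holomorphic and, by the chain rule,
\begin{equation}\label{eq:u}
u_j(\bc_1)=\partial_tF_j(\bc_1,c_{1,j})=Dg^{q_j-1}(c_{1,j})\cdot
\begin{cases}1&\text{if }j\le r,\\ 1-1/\kappa_j&\text{if }j>r.\end{cases}
\end{equation}
These numbers are nonzero, so
\begin{equation}\label{eq:two}
\{\cR=0\}=\{w:\ w=S\xi(w)\},\qquad
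D\cR(\bc_1)=\diag(u_j(\bc_1))\,(I-SB).
\end{equation}

Now compare \eqref{eq:one} with \eqref{eq:two}. The maps $S$ and $\xi$ are
mutually inverse bijections between the fixed points of $\xi\circ S$ and
those of $S\circ\xi$. Likewise $S$ and $B$ are mutually inverse between
$\ker(I-BS)$ and $\ker(I-SB)$. Finally, Sylvester's identity
$\det(I-BS)=\det(I-SB)$, together with \eqref{eq:T} and \eqref{eq:u}, gives
\eqref{eq:Q}.
\end{proof}

\section{The lifting property and the fixed points of $\Phi$}\label{sec:fix}

The lifting property enters only through the following consequence:
\begin{enumerate}
\item[$(*)$] for each holomorphic germ $\gamma\colon(\C,0)\to(\C^X,z^*)$ and
each $m\ge1$, the coefficient of $\lambda^m$ in $\Phi^k(\gamma(\lambda))$ is
bounded as $k\to\infty$.
\end{enumerate}
Indeed, for small $\delta>0$ the curve $h^{(0)}_\lambda=\gamma(\delta\lambda)$
is a holomorphic motion of $X$ over $\D$. Its $k$-th lift is bounded by $M$
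on $\D_\eps$ and equals $\Phi^k(\gamma(\delta\lambda))$ near $0$. By Cauchy's
inequality, each coordinate of the coefficient in question has modulus at
most $M(\delta\eps)^{-m}$. In the same way, the real lifting property gives
$(*)$ for real $\gamma$, that is, for germs with real Taylor coefficients.

\begin{prop}\label{prop:cartan}
Suppose that $(*)$ holds, or that $\Phi$ is real and $(*)$ holds for real
$\gamma$. Then the powers of $\cA$ are bounded, and near $z^*$ the set
$\Fix\Phi$ is a complex submanifold with tangent space $E=\ker(I-\cA)$ at
$z^*$.
\end{prop}

\begin{proof}
Translate so that $z^*=0$. Taking $\gamma(\lambda)=\lambda v$ with $v$ real
and $m=1$, we see that $\cA^kv$ is bounded. Real vectors span $\C^X$, so the
powers of $\cA$ are bounded. Let $Y$ be the range of $\cA-I$. If
$e=(\cA-I)v$ lies in $E$, then $\cA^kv=v+ke$, which forces $e=0$. Hence
$\C^X=E\oplus Y$, and $\cA-I$ is invertible on $Y$.

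By the implicit function theorem, the $Y$-component of $\Phi(z)-z$ therefore
vanishes exactly on a graph over $E$. In other words,
$$N=\{z:\ \Phi(z)-z\in E\}$$
is parametrised by $\sigma(u)=u+\varphi(u)$, where $\varphi\colon
(E,0)\to(Y,0)$ is holomorphic and $D\varphi(0)=0$. Clearly
$\Fix\Phi\subset N$, and it remains to show that $\Phi$ is the identity on
$N$.

Suppose not. Then the germ $\Phi\circ\sigma-\sigma$ takes its values in $E$
and has a lowest nonzero homogeneous term, of degree $m\ge1$ say. Choose
$u\in E$ at which this term has a value $e\neq0$, and put
$\gamma(\lambda)=\sigma(\lambda u)$. In the real case $E$ and $Y$ are spanned
by real vectors and $\sigma$ is real by uniqueness. Since a nonzero polynomial
on $E$ cannot vanish at all real points, we may then take $u$, and hence
$\gamma$, to be real. In both cases
$$\Phi(\gamma(\lambda))-\gamma(\lambda)=\lambda^me+O(\lambda^{m+1}),
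\qquad \cA e=e\neq0 .$$
Fix $i\ge0$. On the segment joining $\gamma(\lambda)$ to
$\Phi(\gamma(\lambda))$ we have $D\Phi^i=\cA^i+O(\lambda)$. So
$$\Phi^{i+1}(\gamma(\lambda))-\Phi^i(\gamma(\lambda))
=\lambda^m\cA^ie+O(\lambda^{m+1})=\lambda^me+O(\lambda^{m+1}).$$
This is a statement about Taylor coefficients, so no uniformity in $i$ is
needed. Summing over $0\le i<k$ gives
$$\Phi^k(\gamma(\lambda))=\gamma(\lambda)+k\lambda^me+O(\lambda^{m+1}),$$
which contradicts $(*)$.
\end{proof}

\section{Persistence of critical relations and the sign of $Q$}
\label{sec:proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition~\ref{prop:cartan}, the spectrum of $\cA$ lies in
$\overline\D$, and $\Fix\Phi$ is a submanifold of dimension
$d=\dim\ker(I-\cA)$. By Proposition~\ref{prop:elim}, the restriction of $S$
to this submanifold has the holomorphic left inverse $\xi$. It is therefore
an embedding, and its image $\{\cR=0\}$ is a submanifold of dimension
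$d=\dim\ker D\cR(\bc_1)$. Alternative (1) holds if and only if $d=0$, and
alternative (2) holds if and only if $d>0$.

Let the deformation be real and let $d=0$. The real polynomial $\det(I-t\cA)$
equals $1$ at $t=0$. It has no zero in $(0,1)$ by the spectral bound, and
none at $t=1$ because $d=0$. Hence $\det(I-\cA)>0$. For real $\kappa\ne0$,
the number $1-1/\kappa$ is negative exactly when $0<\kappa<1$. So
\eqref{eq:Q} shows that $Q$ has the sign $(-1)^n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pos}]
Replace $P$ by the union of the forward orbits of the points of $P_0$. This
does not change $\cR$ or $Q$. It also preserves the (real) lifting property:
on a small disc, a motion extends to the discarded points by keeping them
fixed, and lifts restrict to lifts. Now every $\cO$ contains some
$c_{l_j,j}$ with $j>r$. Under (i) all these cycles are repelling, so $n=0$.
Under (ii) the numbers $\kappa_j$ and $\kappa(\cO)$ are equal in pairs, so
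$n$ is even.
\end{proof}

\appendix

\section{A real family with the lifting property and $Q<0$}\label{app}

Let $\nu=2$, $\bc_0=(1,2)$, $P=\{0,1,2\}$ and $U=\D_{1/2}$. Put
$g(1)=g(2)=0$ and $g(t)=t/2$ on $U$, so that $\bc_1=(0,0)$. On $W=\C^2$
consider the real deformation
$$G_w(t)=t/2+w_1,\qquad \bp(w)=(1,2).$$
The only periodic point in $P$ is $0$, and its multiplier is $1/2$, so it is
not parabolic. Here $X=\{0\}$, and \eqref{eq:lift} reads
$\hat h_\lambda(0)/2+h_\lambda(0)=h_\lambda(0)$. Thus on a small disc the
lift of any motion is the constant motion, the lifting property holds, and
$\cA=0$.

With $l_j=1$ and $q_j=2$ we have $R_j(w)=G_w(w_j)-w_j$, that is,
$$\cR(w)=(w_1/2,\ w_1-w_2/2),\qquad Q=\frac{-1/4}{(1/2)^2}=-1 .$$
The relations unfold transversally, but with negative orientation. This
agrees with \eqref{eq:Q}, whose right-hand side is $(1-2)^2/(1-2)$.

\end{document}
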